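\documentclass[11pt,reqno]{amsart}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{ppn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\allowdisplaybreaks

\begin{document}

\title[Sensitivity Analysis for Least Squares]{The Computational Price of
Sensitivity Analysis for Least Squares under Bounded Selection Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sensitivity analysis for selection bias reports the range of an estimate
over all reweightings of the sample in which any two weights differ by a
factor of at most $\Gamma$. For a mean, this range is found by sorting. We
ask whether it can be computed for a coefficient in a multiple regression.
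It cannot, unless $\mathrm{P}=\mathrm{NP}$: for every fixed $\Gamma>1$ it is
NP-hard to approximate, even for well-conditioned data. We then give a
semidefinite outer bound that is valid for every data set and yields
confidence intervals through the percentile bootstrap. For Gaussian data with
$d=o(n)$ covariates, the exact bound converges to an explicit constant
$V_1(\Gamma)$, and the semidefinite bound is asymptotically at most another
explicit constant $V_2(\Gamma)$. When $n\le d^{2-\epsilon}$, the value $V_2$
cannot be improved in the low-degree and statistical query models of
computation. The gap $V_2-V_1$ is exponentially small as $\Gamma\to1$, but
$V_1\asymp\Gamma^{1/3}$ and $V_2\asymp\Gamma^{1/2}$ as $\Gamma\to\infty$. In
the same two models, the exponent $1/2$ is unavoidable at every polynomial
sample size.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many cohorts and surveys are not random samples of the population they are
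meant to describe. If the chance of taking part depends on the outcome, the
weights that would correct for selection cannot be estimated from the sample.
A sensitivity analysis bounds these weights and reports every conclusion that
is compatible with the bound.

For a population mean the computation is well understood. \citet{aronow}
showed that the extreme weights are a step function of the outcome.
\citet{zhao} treated inverse probability weighting estimators by linear
fractional programming, and obtained confidence intervals by bootstrapping the
optimal values. Applied conclusions, however, more often rest on a regression
coefficient. The weights then enter through the inverse of a Gram matrix, and
the optimization is not convex. \citet{tudball} handle regression by
restricting the weights to a logistic family. \citet{bonvini} solve the cases
in which the Gram matrix is held fixed. When it is reweighted too, they have
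no closed form and follow a path of local optima. A local optimum gives only
an \emph{inner} approximation to the range, so it cannot show that a
conclusion is robust. To our knowledge it has been open whether the range can
be computed efficiently and, if it cannot, how much must be given up.

In this paper we answer both questions.
\begin{enumerate}
\item For each fixed $\Gamma>1$, the range is NP-hard to approximate to within
a constant number of standard deviations (Theorem~\ref{thm:np}).
\item A family of semidefinite programs gives an outer bound for every data
set, and the percentile bootstrap turns it into a confidence bound
(Proposition~\ref{ppn:valid}).
\item For Gaussian data, exhaustive search gives the limit $V_1(\Gamma)$ and
the semidefinite bound gives at most $V_2(\Gamma)$ (Theorem~\ref{thm:upper}).
The loss is of order $\delta e^{-\pi/\delta}$ for small
$\delta=(\Gamma-1)/(\Gamma+1)$, and is an unbounded factor for large $\Gamma$
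(Proposition~\ref{ppn:const}).
\item The loss is not an artifact of the relaxation. There are distributions
whose sharp bound is arbitrarily close to $V_2(\Gamma)$, and which low-degree
tests and statistical query algorithms cannot tell from the Gaussian when
$n\le d^{2-\epsilon}$ (Theorem~\ref{thm:lower}).
\end{enumerate}
The last two results meet at the same constant for a simple reason. The
semidefinite bound rests on the inequality $2|ar|\le\nu r^2+a^2/\nu$, with one
multiplier $\nu$ for each observation. At the optimal multipliers, there is a
two-valued hidden covariate, with conditional mean zero and variance one, that
makes this inequality an equality for every observation.

Sections~\ref{sec:background} and~\ref{sec:model} set up the problem.
Section~\ref{sec:ci} treats arbitrary data, and Section~\ref{sec:gauss} treats
Gaussian data. Related work and the scope of the results are discussed in
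Section~\ref{sec:discussion}. All proofs are in Appendix~\ref{sec:proofs}.

\section{The Selection Problem: Background and Notation}
\label{sec:background}

We observe $n$ independent copies of $D=(X,Y)\in\R^{d}\times\R$ from the
distribution $P$ of the selected units. We assume that $\E|D|^2<\infty$ and
that $\Sigma=\E[XX\T]$ is invertible. If a unit is selected with probability
$\pi(D)$, the population distribution has a density $w\propto1/\pi$ with
respect to $P$. The population least squares coefficient is therefore
\[
\beta_P(w)=\big(\E[wXX\T]\big)^{-1}\E[wXY].
\]
The target is its first coordinate. We write $X=(X_1,X_\perp)$ and
$\beta=(\beta_1,\beta_\perp)$. The empirical distribution is $P_n$, its
expectation is $\E_n$, and $\hat\beta=\beta_{P_n}(1)$ is the ordinary least
squares estimate. Samples are assumed to have a design of full rank.

We use one standard concentration result
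\citep[Theorem~5.39 and Remark~5.40]{vershynin}. If $\xi\in\R^{d+1}$ has
sub-Gaussian norm at most $K$ and $d\le n$, then in operator norm
\begin{equation}\label{eq:cov}
\big\|\E_n[\xi\xi\T]-\E[\xi\xi\T]\big\|=O_P\big(\sqrt{d/n}\big),
\end{equation}
with constants that depend only on $K$.

\section{Sensitivity Model}
\label{sec:model}

\begin{defn}[Bounded selection]
Fix $\Gamma>1$ and assume that $\sup\pi\le\Gamma\inf\pi$. Since $\beta_P(w)$
does not depend on the scale of $w$, this amounts to
\[
1-\delta\le w\le1+\delta,\qquad\delta=\frac{\Gamma-1}{\Gamma+1}.
\]
The \emph{identified set} consists of the vectors $\beta_P(w)$ for all such
$w$. The \emph{sharp upper bound} is $U(P)=\sup_w\beta_P(w)_1$.
\end{defn}

This is the model of \citet{aronow}. Lower bounds follow by changing the sign
of $Y$, so we discuss upper bounds only. Put $\psi(x)=x+\delta|x|$ and
\[
V_0=\frac{\delta}{\sqrt{1-\delta^2}}=\frac{\Gamma-1}{2\sqrt\Gamma}.
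\]

\begin{ppn}\label{ppn:basic}
\begin{enumerate}
\item A vector $\beta$ is in the identified set if and only if
$\E\,\psi\big((\gamma\T X)(Y-X\T\beta)\big)\ge0$ for every $\gamma\in\R^d$.
\item The values $\beta_P(w)_1$ form a compact interval.
\item If $D_j\to D$ in $L^2$, then their distributions satisfy
$\liminf_j U(P_j)\ge U(P)$.
\item $U(P)\le\beta_P(1)_1+\sigma_PV_0$, where
$\sigma_P^2=(\Sigma^{-1})_{11}\,\E\big(Y-X\T\beta_P(1)\big)^2$.
\end{enumerate}
\end{ppn}

Part (4) is a form of Wielandt's inequality, and serves as the baseline outer
bound.

\begin{remark}
Weights of the form $\omega_iz_i$, with $\omega_i$ known and
$\Lambda^{-1}\le z_i\le\Lambda$, arise from the odds ratio model of
\citet{tan}. They reduce to the present case with $\Gamma=\Lambda^2$ after the
$i$th observation is multiplied by $\sqrt{\omega_i}$.
\end{remark}

\section{Confidence Bound for a Regression Coefficient}
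\label{sec:ci}

\subsection{Range of the Point Estimates: Hardness}

The obvious estimate of $U(P)$ is $U(P_n)$. The coefficient is monotone in
each single weight, so $U(P_n)$ can be found by trying the $2^n$ extreme
weight vectors. No efficient method comes close on all inputs.

\begin{thm}\label{thm:np}
For every rational $\Gamma>1$ there is a constant $c>0$ such that it is
NP-hard to compute $U(P_n)$ to within additive error $c$. This holds even for
samples in which $\hat\beta=0$, $\E_nY^2\le3\,\E_nX_1^2$, and the matrix
$\E_n[DD\T]$, rescaled to have unit diagonal, has condition number at most
$2$.
\end{thm}

\begin{remark}
\citet{bonvini} use weights in $[\gamma^{-1},\gamma]$ that average to one.
Appending $\lceil\gamma\rceil n$ observations equal to zero makes the average
constraint vacuous for the original observations. Their problem with a
reweighted Gram matrix is therefore NP-hard as well.
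\end{remark}

\subsection{An Outer Bound: Semidefinite Programming}

Write $w_i=1+\delta u_i$, $r_i=Y_i-X_i\T\beta$ and $q_i=u_ir_i$. The weighted
normal equations are linear in $(\beta,q)$, and the constraint $|u_i|\le1$
becomes $q_i^2\le r_i^2$. For $t\in\R$ let
\[
\mathcal A_t=\big\{(\beta,q)\in\R^d\times\R^n:\ \beta_1=t,\
\E_n[X(r+\delta q)]=0\big\}.
\]

\begin{defn}
The value $t$ is \emph{refuted} if there is a vector $\mu\in[0,\infty)^n$ with
\begin{equation}\label{eq:cert}
\E_n\big[\mu\,(q^2-r^2)\big]\ge1\qquad\text{for all }(\beta,q)\in\mathcal A_t.
\end{equation}
Let $\bar U_n$ be the smallest refuted point of the grid
$\hat\beta_1+(j/n)\sigma_{P_n}V_0$, $1\le j\le n$. If none is refuted, let
$\bar U_n$ be the last grid point.
\end{defn}

The affine space $\mathcal A_t$ has dimension $n-1$. Hence \eqref{eq:cert}
says that a symmetric $n\times n$ matrix, affine in $\mu$, is positive
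semidefinite. Any $\mu$ returned by a solver can be checked directly, and a
missed certificate only enlarges the bound. Multipliers of this kind are
familiar as diagonal scalings in robust control \citep{doyle}.

\subsection{The Percentile Bootstrap}

Let $\bar U_n^*$ be the bound computed from a bootstrap resample, taken to be
$+\infty$ if the resampled design is singular. Let $Q_{1-\alpha}$ denote the
bootstrap quantile. Let $\mathcal G_d(K)$ be the class of distributions with
$\E D=0$, $\E[DD\T]=I$ and sub-Gaussian norm at most $K$.

\begin{ppn}\label{ppn:valid}
\begin{enumerate}
\item $U(P_n)\le\bar U_n$ for every sample.
\item Fix $P$ with $\E|D|^4<\infty$. Suppose that $\beta_{P_n}(w)_1$ has
positive asymptotic variance for some $w$ that attains $U(P)$. Then
\[
\liminf_{n\to\infty}\Pr\big\{U(P)\le Q_{1-\alpha}(\bar U_n^*)\big\}\ge1-\alpha.
\]
\item If $d/n\to0$, then
$U(P)\le U(P_n)+(d/n)^{1/4}\le\bar U_n+(d/n)^{1/4}$ with probability tending
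to one, uniformly over $\mathcal G_d(K)$.
\end{enumerate}
\end{ppn}

Part (2) uses the interchange of quantile and supremum of \citet{zhao}. That
argument needs only an upper bound on the supremum in each resample, so it is
unaffected by Theorem~\ref{thm:np}.

\section{The Price of Computation for Gaussian Data}
\label{sec:gauss}

Let $P_0=N(0,I_{d+1})$. Both $U$ and $\bar U_n$ are equivariant under linear
reparametrizations of the regression. So a value $V$ at $P_0$ corresponds to
$\beta_P(1)_1+\sigma_PV$ at any nondegenerate centered Gaussian $P$.

\subsection{Two Constants}

Let $A$ and $B$ be standard normal with correlation $-\rho$, and define
\[
h_\rho(s)=\delta\,\E\sqrt{(A^2+s)(B^2+s)}-s,\qquad s\ge0.
\]
Let $\rho_1,\rho_2\in[0,1]$ solve
\begin{equation}\label{eq:rho}
h_{\rho_1}(0)=\rho_1,\qquad\sup_{s\ge0}h_{\rho_2}(s)=\rho_2,
\end{equation}
and put $V_j=\rho_j/\sqrt{1-\rho_j^2}$ for $j=1,2$.

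\begin{ppn}\label{ppn:const}
Each equation in \eqref{eq:rho} has a unique solution, and $0<V_1<V_2<V_0$.
Moreover:
\begin{enumerate}
\item $V_1=\cot\phi$, where $\phi\in(0,\pi/2)$ solves
$\tan\phi-\phi=\pi/(\Gamma-1)$.
\item As $\Gamma\to\infty$, $V_1\sim\{\Gamma/(3\pi)\}^{1/3}$ and
$V_2\asymp\Gamma^{1/2}$.
\item As $\Gamma\to1$, $V_1\sim2\delta/\pi$ and
$V_2-V_1\asymp\delta e^{-\pi/\delta}$.
\end{enumerate}
\end{ppn}

\subsection{What Can Be Computed}

\begin{thm}\label{thm:upper}
Let the data be drawn from $P_0$, with $d/n\to0$. Then $U(P_0)=V_1$, and
\[
U(P_n)=V_1+o_P(1),\qquad\bar U_n\le V_2+o_P(1).
\]
The certificates that give the second bound can be found in polynomial time.
\end{thm}

For mild selection, the semidefinite bound therefore removes all but an
exponentially small part of the slack in Proposition~\ref{ppn:basic}(4).

\subsection{What Cannot Be Computed}

Suppose that some distributions $P_v$ all satisfy $U(P_v)\ge V$. A valid upper
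bound that usually falls below $V$ under $P_0$ is then a test of $P_0$ against
the $P_v$. We rule out such tests in two standard models of efficient
computation.

The first model consists of polynomials of low degree in the sample
\citep{kunisky}. The second consists of \emph{statistical query algorithms}
\citep{feldman}. Such an algorithm, with tolerance $\tau$, adaptively chooses
functions $f:\R^{d+1}\to[-1,1]$, and for each is told a number within $\tau$
of $\E_Pf$. Tolerance $\tau$ corresponds to about $\tau^{-2}$ observations. We
call the algorithm \emph{valid} on a class if, for every $P$ in the class and
every admissible way of answering, its output is at least $U(P)$ with
probability at least $1-\alpha$.

\begin{defn}
The value $V$ is \emph{hidden with parameters $(n,J,\tau,Q)$}, all depending
on $d$, if there are a constant $K$ and distributions
$P_v\in\mathcal G_d(K)$ with $U(P_v)\ge V$ such that, as $d\to\infty$, both of
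the following hold.
\begin{enumerate}
\item Let $\mathbb P$ be the law of $n$ observations from $P_v$, with $v$ drawn
uniformly from a finite index set. Uniformly over polynomials $f$ of degree at
most $J$ in the sample,
\[
\big|\E_{\mathbb P}f-\E_{P_0^n}f\big|\le o(1)\,\mathrm{sd}_{P_0^n}(f).
\]
\item Consider any algorithm that is valid on $\mathcal G_d(K)$ and makes at
most $Q$ queries of tolerance $\tau$. Given exact answers from $P_0$, it
outputs at least $V$ with probability at least $1-\alpha-o(1)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item For all $\Gamma>1$, $\eta>0$ and $\epsilon\in(0,1)$, the value
$V_2-\eta$ is hidden with parameters
\[
n\le d^{2-\epsilon},\quad J=d^{\epsilon/3},\quad\tau\ge d^{-1+\epsilon},\quad
Q=\exp(d^{\epsilon/4}).
\]
\item For every integer $k\ge1$ there are constants $c_k>0$ and $\Gamma_k$
such that, for all $\Gamma\ge\Gamma_k$, the value $c_k\sqrt\Gamma$ is hidden
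with parameters
\[
n\le d^{k},\quad J=d^{1/2},\quad\tau\ge d^{-k},\quad Q=\exp(d^{1/4}).
\]
\end{enumerate}
\end{thm}

The obstacle is computational and not statistical. By
Proposition~\ref{ppn:valid}(3) and Theorem~\ref{thm:upper}, exhaustive search
gives a valid bound that converges to $V_1$ as soon as $d=o(n)$.

\section{Discussion}
\label{sec:discussion}

\subsection{Related Frameworks}

A parallel literature asks how far a coefficient moves when a few observations
are deleted \citep{broderick}. \citet{moitra} give algorithms in low dimension
and a hardness result for a fractional version of that problem.
\citet{freund} and \citet{rubinstein} give efficient certificates. There the
weights may vanish but their total change is small. Here every weight may
change but none can vanish, so those results do not cover a fixed $\Gamma$.
\citet{verchand} prove computational lower bounds for estimation under a
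related bounded selection model. They assume that the population is Gaussian,
whereas our population is unrestricted and our object is the identified set.

Several of our tools come from elsewhere. Reductions from the maximum cut
problem to linear algebra over a box go back to \citet{poljak}. The idea of
proving that a relaxation is optimal by planting an undetectable solution is
taken from \citet{bandeira}. Hiding a moment-matched direction is due to
\citet{dks}, and the counting argument for queries to \citet{feldman}. What is
new is the hardness for each fixed $\Gamma$, the constant $V_2$, and the
matching certificate and hidden covariate that attain it.

\subsection{Scope of the Results}

Theorem~\ref{thm:np} concerns all polynomial-time algorithms.
Theorem~\ref{thm:lower} is a theorem about two restricted models, and is only
evidence about other algorithms. In part (1) the low-degree statement is the
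more telling one, because statistical queries at that tolerance can be weaker
than spectral methods \citep{dudeja}. The constants $V_1$ and $V_2$ are for
centered Gaussian regression without an intercept, while
Section~\ref{sec:ci} needs no such assumption. When $n$ exceeds $d^2$, we
determine the growth in $\Gamma$ but not the exact constant.

\appendix
\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{ppn:basic}}

The admissible weights form a convex and weak-$*$ compact set, so the matrices
$\E[wDD\T]$ form a convex compact set. The coefficient is a continuous
function of this matrix, which gives (2).

Fix $\beta$ and put $r=Y-X\T\beta$. The vectors $\E[wXr]$ form a convex
compact set whose support function is $\gamma\mapsto\E\psi((\gamma\T X)r)$.
This set contains zero exactly when the support function is nonnegative, which
gives (1).

Any random variable $W\in[1-\delta,1+\delta]$ may be used as a weight, since
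$\E[W\mid D]$ gives the same matrix $\E[WDD\T]$. For fixed $W$ we have
$\E[WD_jD_j\T]\to\E[WDD\T]$, and (3) follows.

For (4), let $e=Y-X\T\beta_P(1)$, $a=X\T\{\beta_P(w)-\beta_P(1)\}$ and
$r=e-a$. Since $\E[war]=0$ and $\E[ae]=0$,
\[
\E a^2=\E[(w-1)ar]\le\delta\sqrt{\E a^2\,(\E e^2+\E a^2)}.
\]
Thus $\E a^2\le V_0^2\,\E e^2$. Finally,
$\{\beta_P(w)_1-\beta_P(1)_1\}^2\le(\Sigma^{-1})_{11}\E a^2$. \qed

\subsection{Proof of Theorem~\ref{thm:np}}

The maximum cut problem is APX-hard on $3$-regular graphs \citep{alimonti}.
The maximum cut $\mathrm{MC}$ of such a graph on $N$ vertices is at least
$3N/4$. So there is a constant $c_0>0$ such that estimating $\mathrm{MC}/N$ to
within $c_0$ is NP-hard.

Orient the $m=3N/2$ edges. Let $H$ be the $m\times N$ signed incidence matrix,
with columns $H_i$, so that $\|HH\T\|\le6$. Fix a small rational
$\epsilon>0$. The sample has $d=m+1$ and consists of the following
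observations $(X_1,X_\perp,Y)$, where $e_k$ is the $k$th unit vector:
\[
\begin{array}{ll}
(\pm\epsilon,\ \epsilon H_i,\ 0)\ \text{ and }\ (1,\ 0,\ 0)
&\text{for each vertex }i,\\[2pt]
(0,\ \epsilon e_k,\ \pm1)\ \text{ and }\ (0,\ e_k,\ 0)
&\text{for each edge }k.
\end{array}
\]
Both signs are included in each case. The unweighted Gram matrix of $D$ is
block diagonal, with blocks $N(1+2\epsilon^2)$, $I+2\epsilon^2(HH\T+I)$ and
$3N$. The middle block has a constant diagonal and eigenvalues in
$[1,1+14\epsilon^2]$. The side conditions therefore hold for small $\epsilon$.

Given weights, write the difference of the two weights in each signed pair as
$2\delta u_i$ for vertices and $2\delta v_k$ for edges. Let $w_0$ be the
average weight of the observations $(1,0,0)$, and let $w_k$ be the weight of
$(0,e_k,0)$. The variables $u_i,v_k\in[-1,1]$ and
$w_0,w_k\in[1-\delta,1+\delta]$ can be chosen independently.

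Divide $X_1$ by $\sqrt N$. The weighted Gram matrix of the covariates is then
$\Delta+\epsilon^2F$, where $\Delta=\mathrm{diag}(w_0,w_1,\dots,w_m)$,
$\|F\|\le28$ and $F_{0k}=2\delta N^{-1/2}(Hu)_k$ for $k\ge1$. The right side
of the normal equations is $(0,2\delta\epsilon v)$, which has norm
$O(\epsilon\sqrt N)$. We expand
\[
(\Delta+\epsilon^2F)^{-1}
=\Delta^{-1}-\epsilon^2\Delta^{-1}F\Delta^{-1}+O(\epsilon^4)
\]
and undo the scaling of $X_1$. This gives
\[
\beta_{P_n}(w)_1=-\frac{4\delta^2\epsilon^3}{N}
\sum_{k=1}^m\frac{(Hu)_kv_k}{w_0w_k}+O(\epsilon^5),
\]
with a constant that depends only on $\delta$. The convex function $\|Hu\|_1$
has maximum $2\,\mathrm{MC}$ on the cube, so
\[
U(P_n)=\frac{8\delta^2\epsilon^3}{(1-\delta)^2}
\Big\{\frac{\mathrm{MC}}{N}+O(\epsilon^2)\Big\}.
\]
Choose $\epsilon$ so that the $O(\epsilon^2)$ term is at most $c_0/2$ in
absolute value, and take $c=4c_0\delta^2\epsilon^3/(1-\delta)^2$. \qed

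\subsection{Proof of Proposition~\ref{ppn:valid}}

If $t=\beta_{P_n}(w)_1$, then $q=(w-1)r/\delta$ gives a point of
$\mathcal A_t$ with $q_i^2\le r_i^2$ for all $i$. Hence $t$ is not refuted.
The attained values form an interval that contains $\hat\beta_1$, so every
refuted $t>\hat\beta_1$ exceeds $U(P_n)$. With
Proposition~\ref{ppn:basic}(4), this proves (1).

For (2), take $w$ as in the statement. The estimate $\beta_{P_n}(w)_1$ is a
smooth function of sample means with finite variances. Its percentile
bootstrap bound therefore covers $U(P)$ with probability tending to
$1-\alpha$. By (1), $\bar U_n^*$ is at least the bootstrap version of this
estimate in every resample, so the quantiles are ordered in the same way.

For (3), let $w$ attain $U(P)$, and apply \eqref{eq:cov} to $\sqrt w\,D$.
Since $\E[wXX\T]\succeq(1-\delta)I$, we obtain
$U(P_n)\ge\beta_{P_n}(w)_1=U(P)+O_P(\sqrt{d/n})$. \qed

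\subsection{Proof of Proposition~\ref{ppn:const}}
\label{sec:proofconst}

The function $f(x)=\sqrt{x^2+s}$ is $1$-Lipschitz, so
$|\partial_\rho\E f(A)f(B)|=|\E f'(A)f'(B)|\le1$. Thus $h_\rho(0)$ and
$\sup_sh_\rho(s)$ are $\delta$-Lipschitz in $\rho$. They are positive, and
they are at most $\delta$ by the Cauchy--Schwarz inequality. Each therefore
has a unique fixed point, which lies in $(0,\delta]$.

For $\rho<1$ and $s>0$, define
\begin{equation}\label{eq:nu}
\nu=\sqrt{\frac{A^2+s}{B^2+s}},\qquad M=\E\nu=\E\frac1\nu,\qquad
N=\E[\nu B^2]=\E\frac{A^2}{\nu}.
\end{equation}
The equalities hold because $A$ and $B$ are exchangeable. Then
$h_\rho(s)=\delta(N+sM)-s$ and $h_\rho'(s)=\delta M-1$. The function
$M=\E(\nu+1/\nu)/2$ decreases strictly in $s$, from $\E|A/B|=\infty$ to $1$.
So $h_\rho$ has a unique maximizer $s_*>0$, and
\begin{equation}\label{eq:stat}
\delta M=1\quad\text{and}\quad\delta N=\sup_sh_\rho(s)\qquad\text{at }s=s_*.
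\end{equation}
Since $h_\rho(0)<h_\rho(s_*)<\delta$, we have $\rho_1<\rho_2<\delta$. That is,
$V_1<V_2<V_0$.

If $\rho=\cos\phi$, then $\E|AB|=(2/\pi)\{\sin\phi+(\pi/2-\phi)\cos\phi\}$.
Substituting this in \eqref{eq:rho} gives (1), and both limits for $V_1$
follow.

Next put $S=(A^2+B^2)/2+s$, $T=(A^2-B^2)/2$ and $G=\sqrt{S^2-T^2}\ge s$. Then
$G=S-T^2/(S+G)\ge S-T^2/(2s)$ and $\E T^2=1-\rho^2$. Taking $s=2$,
\[
\rho_2\ge h_{\rho_2}(2)\ge3\delta-2-(1-\rho_2)/2.
\]
Hence $1-\rho_2\le6(1-\delta)=12/(\Gamma+1)$. Together with $V_2<V_0$, this
proves (2).

For (3), let $\rho=\rho_2\le\delta\le1/2$ and $0<s\le1$. Replacing
$\sqrt{A^2+s}$ by $|A|$ changes $M$ by at most $1$. Let $\varphi$ be the
standard normal density. The function $g(b)=\varphi(b)\E[\,|A|\mid B=b]$ is
integrable and Lipschitz, uniformly in $\rho$, and
$g(0)=\kappa:=\sqrt{1-\rho^2}/\pi$. Therefore
\[
M(s)=\int\frac{g(b)\,db}{\sqrt{b^2+s}}+O(1)=\kappa\log(1/s)+O(1).
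\]
For small $\delta$, \eqref{eq:stat} now gives $s_*<1$ and
$\log(1/s_*)=1/(\kappa\delta)+O(1)=\pi/\delta+O(1)$. Moreover,
\[
\rho_2-h_{\rho_2}(0)=\delta\int_0^{s_*}\{M(s)-M(s_*)\}\,ds\asymp\delta s_*,
\]
because the integrand is nonnegative and equals $\kappa\log(s_*/s)+O(1)$. The
function $\rho-h_\rho(0)$ vanishes at $\rho_1$ and has slope between
$1-\delta$ and $1+\delta$. Hence
$V_2-V_1\asymp\rho_2-\rho_1\asymp\delta e^{-\pi/\delta}$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\subsubsection{The sharp bound}
Fix $\beta$, and put $\sigma=\sqrt{1+|\beta|^2}$ and $\rho=|\beta|/\sigma$.
For a unit vector $\gamma$, the variables $\gamma\T X$ and
$(Y-X\T\beta)/\sigma$ are standard normal with correlation
$\kappa=-\gamma\T\beta/\sigma\ge-\rho$. The expectation of $\psi$ of their
product is $\kappa+h_{|\kappa|}(0)$, which increases with $\kappa$. Its
minimum is $h_\rho(0)-\rho$, attained at $\gamma=\beta/|\beta|$. By
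Proposition~\ref{ppn:basic}(1), the identified set is the ball
$|\beta|\le V_1$.

For unit vectors $\theta,\theta'\in\R^{d+1}$, the variables
$\psi((\theta\T D)(\theta'{}\T D))$ are uniformly sub-exponential. Their
empirical mean is Lipschitz in each argument with constant
$2\|\E_nDD\T\|=O_P(1)$. Bernstein's inequality on a net of cardinality
$e^{O(d)}$ shows that the empirical means converge in probability to the
expectations, uniformly in $(\theta,\theta')$. So for each $\eta>0$, with
probability tending to one, the choice $\gamma=\beta/|\beta|$ excludes every
$\beta$ with $|\beta|\ge V_1+\eta$ from the identified set of $P_n$. The
reverse inequality is Proposition~\ref{ppn:valid}(3).

\subsubsection{The certificate}
Fix $t\in(V_2,V_0)$, and put $\sigma=\sqrt{1+t^2}$ and $\rho=t/\sigma>\rho_2$.
The variables $A=X_1$ and $B=(Y-tX_1)/\sigma$ have correlation $-\rho$. Since
$\sup_sh_\rho(s)<\rho$, it follows from \eqref{eq:stat} that any $s$ slightly
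larger than $s_*$ gives
\begin{equation}\label{eq:strict}
\delta M<1,\qquad\delta N<\rho.
\end{equation}
Truncate $\nu$ to $[1/L,L]$. This preserves the equalities in the definitions
of $M$ and $N$. By dominated convergence it also preserves \eqref{eq:strict}
when $L$ is large. From now on $\nu$, $M$ and $N$ denote the truncated
versions.

For $\beta=(t',\beta_\perp)$, let $r=Y-X\T\beta$ and
$a=\sigma X_1+X_\perp\T\beta_\perp$, and define
\[
\Psi=\E\Big[ar+\frac\delta2\Big(\nu r^2+\frac{a^2}{\nu}\Big)\Big].
\]
The vector $X_\perp$ is centered and independent of $(A,B)$. Hence, for
$t'=t$,
\[
\Psi=-\sigma^2(\rho-\delta N)-(1-\delta M)|\beta_\perp|^2.
\]
Changing $t'$ changes only the constant term, and does so continuously. So
there are $c,\eta>0$ with $\Psi\le-2c(1+|\beta_\perp|^2)$ whenever
$|t'-t|\le\eta$. Apply \eqref{eq:cov} to $D$, $\sqrt\nu\,D$ and $D/\sqrt\nu$.
With probability tending to one, the empirical version of $\Psi$ satisfies
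$\Psi_n\le-c(1+|\beta_\perp|^2)$ for all such $t'$ and all $\beta_\perp$.

On $\mathcal A_{t'}$ we have $\E_n[a(r+\delta q)]=0$, because $a$ is linear in
$X$. Expanding the square then gives
\[
\frac\delta2\,\E_n\big[\nu(q^2-r^2)\big]
=-\Psi_n+\frac\delta2\,\E_n\big[\nu(q-a/\nu)^2\big].
\]
Both $\E_na^2$ and $\E_nr^2$ are at most a constant times
$1+|\beta_\perp|^2$. Hence there is a constant $c'>0$ such that
\[
\E_n\big[\nu(q^2-r^2)\big]\ge c'\big(1+\E_nq^2+\E_nr^2\big)
\qquad\text{on }\mathcal A_{t'}.
\]
It follows that every $\mu\ge0$ with $\max_i|\mu_i-\nu_i/c'|\le1$ satisfies
\eqref{eq:cert}. The certificates thus contain a cube of fixed side within a
bounded box, so the ellipsoid method finds one in polynomial time.

Finally, $\hat\beta_1\to0$ and $\sigma_{P_n}\to1$ in probability. So with
probability tending to one, a grid point lies in $[t-\eta,t]$, and
$\bar U_n\le t$. Since $t>V_2$ was arbitrary, the proof is complete. \qed

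\subsection{Proof of Theorem~\ref{thm:lower}}

Call $(X_1,Z,Y)$ an \emph{$m$-triple} if $X_1$ and $Y$ are independent
standard normal variables, $Z$ is bounded, and the first $m$ conditional
moments of $Z$ given $(X_1,Y)$ are those of $N(0,1)$. Its \emph{value} is the
sharp upper bound for the regression of $Y$ on $(X_1,Z)$.

\begin{lem}\label{lem:hide}
Let $m\ge2$ and $\theta\in(0,1/2)$, and suppose that an $m$-triple has value
greater than $V$. Then $V$ is hidden with parameters $(n,J,\tau,\exp(d^\theta))$
whenever
\[
n(J/d)^{(m+1)/2}\to0\qquad\text{and}\qquad
\tau^2d^{(m+1)(1/2-\theta)}\to\infty.
\]
\end{lem}

\begin{proof}
Replace $Z$ by $\sqrt{1-\lambda}\,Z+\sqrt\lambda\,Z_0$, where $Z_0$ is an
independent standard normal variable. The first $m$ conditional moments do not
change. By Proposition~\ref{ppn:basic}(3), the value still exceeds $V$ for
small $\lambda>0$. The new triple has a density $\ell$ with respect to
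$N(0,I_3)$. This density is square integrable, since the conditional law of
$Z$ is a mixture of normal laws with bounded means and variance $\lambda<1$.
In terms of the orthonormal Hermite polynomials $H_k$,
\[
\ell(x_1,z,y)=1+\sum_{k>m}c_k(x_1,y)H_k(z),\qquad a_k=\E c_k(X_1,Y)^2,\qquad
C=\sum_{k>m}a_k<\infty.
\]

Put $p=d-1$. For $v\in\{\pm p^{-1/2}\}^p$, let $P_v$ have density
$\ell_v=\ell(x_1,v\T x_\perp,y)$ with respect to $P_0$. Under $P_v$ we have
$v\T X_\perp=Z$, and the remaining directions of $X_\perp$ are independent
standard normal. So $P_v\in\mathcal G_d(K)$ for a constant $K$. Using weights
that depend only on the triple shows that $U(P_v)\ge V$. With $\xi=v\T v'$, we
have $\E_{P_0}[H_j(v\T X_\perp)H_k(v'{}\T X_\perp)]=\xi^k\,1\{j=k\}$.

\emph{Polynomials.} Expand $\prod_i\ell_v(D_i)$ over multi-indices
$(k_1,\dots,k_n)$. The terms with $\sum k_i>J$ are orthogonal to every
polynomial of degree at most $J$. Let $L$ be the average over $v$ of the sum
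of the terms with $1\le\sum k_i\le J$. Then $L$ has mean zero, and
$\E_{\mathbb P}f-\E_{P_0^n}f=\E_{P_0^n}[fL]$. Group the terms by the number
$j$ of nonzero indices, and take $v$ and $v'$ independent and uniform. By
Khintchine's inequality $\E|\xi|^q\le(q/p)^{q/2}$, so
\[
\E_{P_0^n}L^2\le\sum_{1\le j\le J/(m+1)}\binom nj C^j\,\E|\xi|^{(m+1)j}
\le\exp\big\{nC(J/p)^{(m+1)/2}\big\}-1\longrightarrow0.
\]
The first requirement follows from the Cauchy--Schwarz inequality.

\emph{Queries.} By Hoeffding's inequality and a union bound, there is a set
$\mathcal V$ of $\lfloor\exp(p^{2\theta}/8)\rfloor$ indices whose pairwise
inner products are at most $u=p^{-1/2+\theta}$ in absolute value. For distinct
$v,v'\in\mathcal V$,
\[
\big|\E_{P_0}[(\ell_v-1)(\ell_{v'}-1)]\big|\le Cu^{m+1}\le\tau^2/2
\]
when $d$ is large. Suppose that a query $f$ has
$\E_{P_v}f-\E_{P_0}f>\tau$ for $j$ elements of $\mathcal V$. Summing over them
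and applying the Cauchy--Schwarz inequality gives
$(j\tau)^2\le jC+j^2\tau^2/2$. So $j\le2C/\tau^2$, and the same bound holds
for deviations of the opposite sign.

Run the algorithm with exact answers from $P_0$, and draw $v\in\mathcal V$
uniformly and independently. The probability that some answer is not
admissible for $P_v$ is at most $4C\tau^{-2}\exp(d^\theta)/|\mathcal V|=o(1)$.
Now consider the oracle for $P_v$ that answers $\E_{P_0}f$ whenever this is
admissible, and $\E_{P_v}f$ otherwise. It produces the same output with
probability $1-o(1)$. By validity, its output is at least $U(P_v)\ge V$ with
probability at least $1-\alpha$.
\end{proof}

\begin{lem}\label{lem:exact}
For every $\eta>0$ there is a $3$-triple with value greater than $V_2-\eta$.
\end{lem}

\begin{proof}
Take $\rho=\rho_2$, $s=s_*$, $t=V_2$ and $\sigma=\sqrt{1+t^2}$. Let $A=X_1$
and $B=(Y-tX_1)/\sigma$, and let $\nu$ be as in \eqref{eq:nu}, without
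truncation. By \eqref{eq:stat}, $\delta M=1$ and $\delta N=\rho$. Since
$A^2-\nu^2B^2=-s(1-\nu^2)$,
\[
(A+\sqrt s\,z)^2-\nu^2(B-\sqrt s\,z)^2
=s(1-\nu^2)(z^2-1)+2\sqrt s\,(A+\nu^2B)z.
\]
Almost surely $\nu\ne1$, and then this quadratic in $z$ has two real roots
with product $-1$. Given $(X_1,Y)$, let $Z$ have the mean-zero law on these
roots. Its conditional variance is minus their product, which is $1$.

Put $a=A+\sqrt s\,Z$ and $r=B-\sqrt s\,Z$, so that $|a|=\nu|r|$. The weight
$w=1+\delta\,\mathrm{sign}(ar)$ satisfies $wr=r+\delta a/\nu$. Therefore
\[
\E[wrX_1]=-\rho+\delta N=0,\qquad\E[wrZ]=-\sqrt s+\delta\sqrt s\,M=0.
\]
Now $\sigma r=Y-tX_1-\sigma\sqrt s\,Z$. So these are the weighted normal
equations for the coefficient $(t,\sigma\sqrt s)$, and the sharp upper bound
is at least $V_2$.

It remains to make $Z$ bounded and to remove its third moment. First, on the
event that a root lies outside $[-R,R]$, replace $Z$ by an independent random
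sign. The mean squared change is twice the probability of that event, which
tends to zero as $R\to\infty$. The new conditional third moment $m_3$
satisfies $|m_3|\le R$.

Second, with probability $\lambda$, replace $Z$ by a conditionally independent
draw from the mean-zero law on $\{b,-1/b\}$. Here $b>0$ solves
$b-1/b=-(1-\lambda)m_3/\lambda$. That law has variance $1$ and third moment
$b-1/b$. The result is thus a $3$-triple, and the mean squared change is
$2\lambda$. By Proposition~\ref{ppn:basic}(3), its value exceeds $V_2-\eta$
for large $R$ and small $\lambda$.
\end{proof}

\begin{lem}\label{lem:root}
For every $m\ge2$ there is a constant $c>0$ such that, for all large $\Gamma$,
some $m$-triple has value greater than $c\sqrt\Gamma$.
\end{lem}

\begin{proof}
Let $g(z)=(z,\dots,z^m)$, and let $\bar g$ be its mean under $N(0,1)$. A
nonnegative polynomial with Gaussian mean zero vanishes identically. So
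$\bar g$ is interior to the convex hull of $g(\R)$, and hence to the convex
hull of finitely many points $g(z_j)$. There is then a $\lambda>0$ such that
$\{\bar g-\lambda g(z)\}/(1-\lambda)$ lies in that finite hull for all
$|z|\le2$. In other words, for each $|z|\le2$ there is a law on a fixed
bounded set that matches $m$ Gaussian moments and has an atom of mass at least
$\lambda$ at $z$. Taking the mixing weights of least norm makes this law
measurable in $z$.

Fix $t\ge2$. On the event $|X_1|,|Y|\le1$, give $Z$ such a law with its atom
at $-X_1+Y/(2t)$. Elsewhere place the atom at $0$. We check the condition of
Proposition~\ref{ppn:basic}(1) at $\beta=(t,t)$. Write $r=Y-t(X_1+Z)$,
$a=\gamma_1(X_1+Z)+\gamma_2X_1$ and $\zeta=2\gamma_1+\gamma_2$. Then
$\E[ar]=-t\zeta$, and
\[
\frac{\E\psi(ar)}{1-\delta}=(\Gamma-1)\,\E(ar)_+-t\zeta.
\]
This is nonnegative if $\zeta\le0$, so assume $\zeta>0$.

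Consider the event that $1/2\le|X_1|,|Y|\le1$, that $\gamma_2X_1Y\ge0$, and
that $Z$ is at its atom. Its probability is at least $\lambda p_0$, for an
absolute constant $p_0>0$. On this event,
\[
ar=\frac{\gamma_1Y^2}{4t}+\frac{\gamma_2X_1Y}{2}.
\]
If $\gamma_1\ge0$, this is at least
$\gamma_1/(16t)+|\gamma_2|/8\ge\zeta/(32t)$. If $\gamma_1<0$, then
$\gamma_2>2|\gamma_1|$, and it is at least
$\gamma_2/8-\gamma_2/(8t)\ge\zeta/(32t)$. In both cases
$\E(ar)_+\ge\lambda p_0\zeta/(32t)$. The condition therefore holds with
$t^2=\lambda p_0(\Gamma-1)/32$, and this $t$ is at least $2$ for large
$\Gamma$.
\end{proof}

Part (1) of Theorem~\ref{thm:lower} follows from Lemmas~\ref{lem:hide}
and~\ref{lem:exact}, with $m=3$ and $\theta=\epsilon/4$. Part (2) follows from
Lemmas~\ref{lem:hide} and~\ref{lem:root}, with $m=8k$ and $\theta=1/4$. \qed

\end{document}
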